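\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}

\title{Automorphisms of $X_0^*(p)$ and the self-intersection of $T_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14H37, 14G35}
\maketitle

\section{Introduction}

Let $p$ be a prime, and let $w_p$ be the involution of the modular curve
$X_0(p)$ induced by $\tau\mapsto -1/(p\tau)$. Write $X_0^*(p)$ for the
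quotient $X_0(p)/\langle w_p\rangle$, also known as $X_0^+(p)$, and $g^*(p)$
for its genus. Automorphism groups are taken over $\C$; in genus at least $2$
they are the same over $\overline{\Q}$.

Ogg \cite{Ogg77} showed that $w_p$ generates $\Aut X_0(p)$ when $X_0(p)$ has
genus at least $2$, except for $p=37$. The corresponding question for the
quotient was answered by Baker and Hasegawa. This note gives a short proof of
their theorem.

\begin{thm}[Baker--Hasegawa \cite{BH}]\label{thm:main}
The group $\Aut X_0^*(p)$ is isomorphic to $\Z/2\Z$ for every prime $p$ with
$g^*(p)=2$, and is trivial for every prime $p$ with $g^*(p)>2$.
\end{thm}

The proof in \cite{BH} follows Kenku and Momose \cite{KM} in comparing the
Hecke correspondence $T_2$ with its conjugate by a nontrivial automorphism.
With the help of complex multiplication, this produces a function of degree at
most $6$ on the curve, whence $p\le 695$. Decomposing the Jacobians in that
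range leaves eighteen primes. Eleven are eliminated by counting points on the
possible quotient curves, and seven by a computation with supersingular
$j$-invariants on the minimal regular model at $p$. Gonz\'alez
\cite[\S3.2]{Gon} later treated the eighteen primes together, by a parity test
on point counts over large extensions of $\F_2$. Both versions need the
reduction to those primes, and the classification of the hyperelliptic curves
$X_0^*(N)$ in \cite{HH}.

We also compare $T_2$ with its conjugate, but we do so by \emph{intersecting}
them as curves on the surface $X_0^*(p)\times X_0^*(p)$. Their intersection
number is $18-2t$, where $t$ is the trace of $T_2^2$ on the holomorphic
differentials of $X_0^*(p)$. A nontrivial automorphism therefore forces
$t\le 9$, and this one inequality does most of the work.

Section \ref{sec:diff} records how automorphisms act on differentials, and
Section \ref{sec:int} proves that $t\le 9$. In Section \ref{sec:red} we deduce
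that $g^*(p)\le 6$ by completing a square. No numerical data are used up to
that point. Section \ref{sec:small} settles the curves of genus at most $6$
from the known list of their levels and two small tables of standard Hecke
data. The argument needs no gonality estimate, no complex multiplication and no
model at $p$, and it does not use \cite{HH}.

The method of Kenku and Momose has been carried to square-free level by Bars
and Gonz\'alez \cite{BG}, and to Cartan and more general modular curves by
Dose, Lido and Mercuri \cite{DLM1,DLM2}, in each case through gonality. The
tools that replace gonality here are classical. The intersection formula for
correspondences goes back to Hurwitz, counting points of modular curves over
$\F_4$ to Ogg \cite{Ogg74}, and comparing the counts over a finite field and its
quadratic extension to Ihara \cite{Ih}.

\section{Action of $\Aut X_0^*(p)$ on differentials}\label{sec:diff}

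From now on $X=X_0^*(p)$ has genus $g\ge 2$. In particular $p$ is odd and
$\Aut X$ is finite. Identify $H^0(X,\Omega^1)$ with the space $S$ of cusp forms
of weight $2$ on $\Gamma_0(p)$ that are fixed by $w_p$. The Hecke operators
$T_n$ on $S$ commute, have real eigenvalues, and preserve the $\Q$-structure
$S_\Q$ of forms with rational Fourier coefficients. Let $a_1,\dots,a_g$ be the
eigenvalues of $T_2$ on $S$, and put
\[
 t=\tr(T_2^2\mid S)=a_1^2+\dots+a_g^2 .
\]
As in \cite{BH}, the starting point is a theorem of Ribet on the Jacobian
$J_0(p)$ of $X_0(p)$.

\begin{thm}[Ribet \cite{Rib}; see {\cite[II, Prop.~9.5]{Maz}}]\label{thm:ribet}
The $\Q$-algebra $\End_\C J_0(p)\otimes\Q$ is generated by the Hecke operators.
\end{thm}

The following consequences are well known (compare \cite[\S2]{BH}).

\begin{cor}\label{cor:diff}
Let $u$ be a nontrivial automorphism of $X$.
\begin{enumerate}
\item[(a)] The operator $u^*$ commutes with $T_2$ on
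$H^1(X,\C)=S\oplus\overline{S}$.
\item[(b)] If the characteristic polynomial of some $T_n$ on $S$ is irreducible
over $\Q$, then $X$ is hyperelliptic and $u$ is its hyperelliptic involution.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\pi\colon X_0(p)\to X$ be the quotient map. The operator $\pi^*u^*\pi_*$
on differentials comes from an endomorphism of $J_0(p)$, and restricts to
$2u^*$ on $S$. By Theorem \ref{thm:ribet}, $u^*|S$ is thus a polynomial with
rational coefficients in the Hecke operators. This gives (a).

Under the hypothesis of (b), $\Q[T_n]\subset\End S_\Q$ is a totally real field
over which $S_\Q$ has dimension one, so it is its own commutant. Hence $u^*$ is
a root of unity in this field, and $u^*=\pm1$. If $u^*=1$, then
$X/\langle u\rangle$ has genus $g\ge2$, which the Riemann--Hurwitz formula
forbids. So $u^*=-1$. The same reasoning shows that $u^2=1$, and
$X/\langle u\rangle$ has genus $0$.
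\end{proof}

\section{$\Aut X_0^*(p)$ is trivial when $t>9$}\label{sec:int}

Let $\HH$ be the upper half plane, and write $[\tau]$ for the image in $X$ of
$\tau\in\HH\cup\PP^1(\Q)$. Since $w_p$ exchanges the two cusps of $X_0(p)$, the
curve $X$ has a single cusp $\infty$, and $q=e^{2\pi i\tau}$ is a local
coordinate there. Put
\[
 C=\bigl\{([\tau],[2\tau]) : \tau\in\HH\cup\PP^1(\Q)\bigr\}\subset X\times X .
\]
This is an irreducible curve, being an image of $X_0(2p)$. As the correspondence
$T_2$ on $X_0(p)$ commutes with $w_p$, the points $Q$ with $([\tau],Q)\in C$ are
exactly
\begin{equation}\label{eq:fibre}
 [2\tau],\qquad [\tau/2],\qquad [(\tau+1)/2].
\end{equation}
In particular $C$ is symmetric. When $\operatorname{Im}\tau$ is large, the three
points \eqref{eq:fibre} have coordinates $q^2$ and $\pm q^{1/2}$, so they are
distinct. Thus $C$ has degree $3$ over each factor, and acts on $H^1(X,\C)$ as
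$T_2$.

\begin{lem}\label{lem:stab}
The only $u\in\Aut X$ with $(u\times u)(C)=C$ is the identity.
\end{lem}

\begin{proof}
Consider the points $P\in X$ such that $(P,P)$ is the only point of $C$ with
first coordinate $P$. The cusp has this property. If $P=[\tau]$ had it for some
$\tau\in\HH$, induction would give $[2^n\tau]=P$ for all $n\ge0$, whereas
$[2^n\tau]$ tends to $\infty$. So the property characterizes the cusp, and
$u(\infty)=\infty$.

In the coordinate $q$, write $u(q)=cq+O(q^2)$ with $c\ne0$. For small $q$ the
point $(q,q^2)$ lies on $C$, hence so does $(u(q),u(q^2))$. By
\eqref{eq:fibre}, either $u(q^2)=u(q)^2$ or $u(q^2)^2=u(q)$. The second equation
fails for small $q\neq0$, since its sides vanish to orders $4$ and $1$. The
first gives $c=c^2$, so $c=1$. If $u$ were not the identity, we would have
$u(q)=q+bq^k+\cdots$ with $b\ne0$ and $k\ge2$. Then $u^n(q)=q+nbq^k+\cdots$,
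and $u$ would have infinite order.
\end{proof}

We use the Lefschetz formula for correspondences \cite[Example 16.1.15]{Ful} in
the following form. If $D,D'\subset X\times X$ are symmetric curves of degree
$d$ over each factor, acting on $H^1(X,\C)$ as $A$ and $A'$, then
\begin{equation}\label{eq:lef}
 D\cdot D'=2d^2-\tr\bigl(AA'\mid H^1(X,\C)\bigr).
\end{equation}
The term $2d^2$ is the contribution of $H^0$ and $H^2$.

\begin{prop}\label{prop:key}
If $X$ has a nontrivial automorphism, then $t\le 9$.
\end{prop}

\begin{proof}
Let $u\ne1$, and put $C'=(u\times u)(C)$. This curve is irreducible, symmetric
and of degree $3$ over each factor. It acts on $H^1(X,\C)$ as the conjugate of
$T_2$ by $u^*$, which is $T_2$ by Corollary \ref{cor:diff}(a). By Lemma
\ref{lem:stab}, $C'\ne C$. Distinct irreducible curves on a smooth projective
surface have nonnegative intersection number, so \eqref{eq:lef} gives
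\[
 0\le C\cdot C'=18-\tr\bigl(T_2^2\mid S\oplus\overline S\bigr)=18-2t .\qedhere
\]
\end{proof}

\section{Reduction of $X_0^*(p)$ modulo $2$}\label{sec:red}

The curve $X_0(p)$ has good reduction at $2$ \cite[\S8.6]{DS}. A curve of
positive genus that is covered by a curve with good reduction also has good
reduction \cite[Cor.~4.10]{LL}, so $X$ reduces to a smooth curve $\Xt$ of genus
$g$ over $\F_2$. By the Eichler--Shimura relation \cite[\S8.7]{DS}, Frobenius
has characteristic polynomial $\prod_i(x^2-a_ix+2)$ on the Jacobian of $\Xt$.
The numbers $\nu_m=\#\Xt(\F_m)$ therefore satisfy
\begin{equation}\label{eq:counts}
\begin{aligned}
 \nu_2&=3-\sum a_i, & \nu_4&=5-\sum(a_i^2-4),\\
 \nu_8&=9-\sum(a_i^3-6a_i),\qquad & \nu_{16}&=17-\sum(a_i^4-8a_i^2+8).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:genus}
We have $t\ge\frac{13}{8}g-2$. Consequently $\Aut X$ is trivial if $g\ge7$.
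\end{prop}

\begin{proof}
Following Ihara \cite{Ih}, we use the inclusion $\F_4\subset\F_{16}$:
\[
 0\le\nu_{16}-\nu_4=12+6t-\tfrac{39}{4}g-\sum\bigl(a_i^2-\tfrac32\bigr)^2
 \le 12+6t-\tfrac{39}{4}g .
\]
This is the stated bound. For $g\ge7$ it gives $t\ge 75/8>9$, and Proposition
\ref{prop:key} applies.
\end{proof}

\begin{rem}
Propositions \ref{prop:key} and \ref{prop:genus} hold, with the same proofs, for
$X_0^*(N)$ with $N$ odd and square-free. Such a curve again has one cusp, and
its Jacobian has a commutative endomorphism ring \cite[\S2]{BG}. In this
generality the genus bound is nearly sharp: $X_0^*(645)$ has genus $5$ and
carries an involution \cite{BG}.
\end{rem}

The same reduction controls the hyperelliptic case.

\begin{lem}\label{lem:hyp}
If $X$ is hyperelliptic, then $\Xt$ has an involution over $\F_2$ with quotient
$\PP^1$ and with at most $g+1$ geometric fixed points. Moreover $t\ge4g-5$.
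\end{lem}

\begin{proof}
The hyperelliptic involution is unique, hence defined over $\Q$. It extends to
the smooth model of $X$ at $2$, because that model is unique. Its reduction acts
as $-1$ on the Jacobian of $\Xt$, so it is a nontrivial involution whose quotient
has genus $0$. Over a finite field, this quotient is $\PP^1$. The different of
$\Xt\to\PP^1$ has degree $2g+2$, and each fixed point contributes at least $2$
to it, being wildly ramified. Finally,
$5+4g-t=\nu_4\le2\,\#\PP^1(\F_4)=10$.
\end{proof}

\section{The curves of genus at most $6$}\label{sec:small}

The primes with $2\le g\le6$ are exactly those appearing in Tables
\ref{tab:low} and \ref{tab:high}; see \cite[\S4, Table 1]{AAB}. The Hecke data
in this section are those of the weight $2$ newforms of level $p$ with
Atkin--Lehner sign $+1$, which are tabulated in \cite{LMFDB}. Remark
\ref{rem:hand} explains how to check them by hand.

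\begin{table}[ht]
\caption{Genus $2$, $3$ and $4$}\label{tab:low}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|c|}
\hline
$g$ & $p$ & $\det(x-T_2\mid S)$ & $t$\\
\hline
2 & 67, 73, 103        & $x^2+3x+1$          & 7\\
  & 107, 167, 191      & $x^2+x-1$           & 3\\
\hline
3 & 97                 & $x^3+4x^2+3x-1$     & 10\\
  & 127                & $x^3+3x^2-3$        & 9\\
  & 109, 113, 139, 151 & $x^3+2x^2-x-1$      & 6\\
  & 149, 179, 239      & $x^3+x^2-2x-1$      & 5\\
\hline
4 & 137, 199           & $x^4+3x^3-4x-1$     & 9\\
  & 173, 311           & $x^4+x^3-3x^2-x+1$  & 7\\
  & 251                & $(x^2+x-1)^2$       & 6\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Genus $5$ (left) and genus $6$ (right)}\label{tab:high}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|cccc|ccccccc|}
\hline
$p$ & 157 & 181 & 227 & 263 & 163 & 197 & 211 & 223 & 269 & 271 & 359\\
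\hline
$t$ & 15 & 11 & 10 & 10 & 19 & 14 & 14 & 18 & 11 & 14 & 12\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be a nontrivial automorphism of $X$. Then $t\le9$ and $g\le6$ by
Propositions \ref{prop:key} and \ref{prop:genus}, so $g\le4$ by Table
\ref{tab:high}. For $p\ne251$, the polynomial in Table \ref{tab:low} is
irreducible modulo $2$. For $p=251$, the characteristic polynomial of $T_3$ on
$S$ is $x^4+2x^3-2x^2-3x+1$, which is also irreducible modulo $2$. By Corollary
\ref{cor:diff}(b), $X$ is hyperelliptic and $u$ is its hyperelliptic involution.
Since every curve of genus $2$ is hyperelliptic, this proves the theorem for
$g=2$.

Suppose that $g>2$. Lemma \ref{lem:hyp} gives $4g-5\le t\le9$, so $g=3$ and
$7\le t\le9$. By Table \ref{tab:low}, $p=127$. We exclude this prime by a small
case of the fixed-point argument of \cite{Gon}, which is applied to this level
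in \cite[\S3]{BG}. The roots of $x^3+3x^2-3$ have power sums $-3$, $9$, $-18$,
so \eqref{eq:counts} gives
\[
 \nu_2=6,\qquad \nu_4=8,\qquad \nu_8=9 .
\]
Thus $\Xt$ has exactly one Frobenius orbit of length $2$ and one of length $3$,
and the involution of Lemma \ref{lem:hyp} preserves both. The six rational
points fill the fibres of $\Xt\to\PP^1$ above $\PP^1(\F_2)$. Hence neither orbit
maps into $\PP^1(\F_2)$, and as $2$ and $3$ are prime, each maps injectively to
$\PP^1$. The involution must therefore fix all five of their points. But it has
at most $g+1=4$ fixed points, a contradiction.
\end{proof}

\begin{rem}\label{rem:hand}
In terms of the Brandt matrices $B(n)$ of level $p$, one has
$2\tr(T_n\mid S)=\tr B(n)-\tr B(np)$. Eichler's trace formula
\cite[Prop.~1.9]{Gro} then expresses the Hecke data above through class numbers.
For example, taking $n=1,4$ and using $T_2^2=T_4+2$ gives
\[
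 t=3g+\iota_3+\iota_7+2\iota_{15}+\tfrac12\bigl(\iota_4-h(-4p)\bigr),
\]
where $\iota_d$ is $1$ if $p$ is inert in $\Q(\sqrt{-d})$ and $0$ otherwise, and
$h(-4p)$ is the class number of $\Z[\sqrt{-p}]$. For the primes of Table
\ref{tab:high}, in order, these class numbers are
$6$, $10$, $15$, $13$, $3$, $10$, $9$, $7$, $22$, $11$, $19$.
\end{rem}

\end{document}
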